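\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\grad{\operatorname{grad}}
\newcommand\co{^{\mathbf C}}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fq{\mathfrak q}
\newcommand\ft{\mathfrak t}

\begin{document}

\title{Holomorphic Slices without K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Sjamaar's slice theorem for Hamiltonian actions
of complex reductive groups on K\"ahler manifolds. It uses no K\"ahler
potentials, Stein theory or invariant theory. Their place is taken by a
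calculus estimate for diagonal gradient fields, in which the constant
does not depend on the eigenvalues. The proof also applies to two-forms
that merely tame the complex structure.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group whose complexification $G\co$ acts
holomorphically on a K\"ahler manifold $M$, and let $\Phi$ be a momentum
map for $G$. Sjamaar's Holomorphic Slice Theorem
\cite[Theorem 1.12]{Sj} provides a slice for the $G\co$-action at every
zero of $\Phi$, and hence, for connected $G$, at every point of an
isotropic $G$-orbit. It is the K\"ahler counterpart of the theorems of
Luna \cite{Lu} and Snow \cite{Sn}, and it underlies the results of
\cite{Sj} on singular quotients and multiplicities.

It is easy to write down a candidate for the slice and to see that the
associated bundle maps to $M$ by a local biholomorphism. The difficulty
is to make this map injective. Sjamaar does so by constructing orbitally
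convex neighbourhoods of the compact orbit. He uses Mostow's
decomposition, the Kempf--Ness theorem and Moore's equivariant isometric
embedding theorem to place the bundle in a representation. He then
deforms the K\"ahler metric by means of Stein tubes, H\"ormander's
estimates and Cartan's Theorem B. (The case of a fixed point is in
\cite{LS}.) The proof of Heinzner and Loose \cite{HL}, for which see
also \cite{HH}, rests on invariant plurisubharmonic potentials and on
the theory of group actions on Stein spaces \cite{He}. It applies to
singular spaces as well, which are not considered here.

The proof in Section \ref{section:slices} needs only the inverse
function theorem, one-variable calculus and textbook facts on compact
groups. It turns on one assertion: a gradient trajectory of a component
$\Phi^\xi$ that starts near a zero of $\Phi$ stays near that zero for as
long as $\Phi^\xi\le0$, \emph{uniformly in $\xi$}. Conjugating $\xi$ into
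a maximal torus makes the gradient field diagonal in suitable
coordinates, and the assertion then follows by comparing the speeds of
the coordinates. Injectivity is a direct consequence.

Several ingredients are borrowed. The monotonicity of $\Phi^\xi$ along
its trajectories is already central in \cite{Sj}. The assertion above is
a relative of the ``adapted'' neighbourhoods of Heinzner and Schwarz
\cite{HS}, who also pass from commutative to general groups, but who
take the results of \cite{HL} as input. Reduction to a torus by
compactness is familiar from Richardson's proof of the Hilbert--Mumford
criterion (see \cite{Bi}). Closest in method is the work of Tolman and
Watts \cite[\S2]{TW}, who linearize a $\mathbf C^\times$-action at a
fixed point without using a potential. Their neighbourhoods depend on
the weights, which is harmless for a circle, where there is only one
direction $\xi$ to consider. What I add is the weight-independent
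estimate of Lemma \ref{lemma:estimate}, and the observation that the
whole theorem follows from it.

Section \ref{section:hypotheses} concerns the hypotheses. The wording of
\cite{Sj} also admits a disconnected $G$ and an isotropic orbit on which
$\Phi$ is not constant. I show by an example that slices need not exist
in that case; all other cases are covered by Theorem
\ref{theorem:slice}. I also note that the K\"ahler condition can be
weakened.

\section{Holomorphic Slices}\label{section:slices}

Throughout, $G$ is a compact Lie group, not necessarily connected, and
$G\co$ acts holomorphically on a complex manifold $(M,J)$.

\begin{definition}
A locally closed analytic subspace $\Sigma\subset M$ containing $m$ and
invariant under $(G\co)_m$ is a \emph{slice} at $m$ if
$[g,x]\mapsto gx$ maps $G\co\times_{(G\co)_m}\Sigma$ biholomorphically
onto an open subset of $M$.
\end{definition}

We use the following standard facts. There is a polar decomposition
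$G\co=G\exp(i\fg)$. If $H\subset G$ is a closed subgroup, then
$H\co=H\exp(i\fh)$ is a closed complex subgroup of $G\co$, and
finite-dimensional complex representations of $H$ extend holomorphically
to $H\co$. Every element of $\fg$ is conjugate under $G$ to an element
of the Lie algebra of a fixed maximal torus.

Section \ref{subsection:model} sets up the candidate for the slice,
Section \ref{subsection:trajectories} contains the estimate, and Section
\ref{subsection:theorem} proves the theorem.

\subsection{Momentum maps and the local model}\label{subsection:model}

Let $\omega$ be a $G$-invariant K\"ahler form on $M$, with Riemannian
metric $\langle v,w\rangle=\omega(v,Jw)$. The $G$-action is
\emph{Hamiltonian} if there is an equivariant map
$\Phi\colon M\to\fg^*$, the \emph{momentum map}, whose components satisfy
$d\Phi^\xi=\iota_{\xi_M}\omega$. Thus
\begin{equation}\label{equation:momentum}
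d\Phi^\xi=\langle J\xi_M,\cdot\,\rangle,\qquad
\Phi^{\Ad(k)\xi}(kx)=\Phi^\xi(x)
\end{equation}
for $\xi\in\fg$, $k\in G$ and $x\in M$. By the first identity the curves
$t\mapsto\exp(it\xi)x$ are the trajectories of $\grad\Phi^\xi$, so
$\Phi^\xi$ is nondecreasing along them.

In Sections \ref{subsection:model} and \ref{subsection:trajectories} we
assume only that $M$ has a Riemannian metric and a smooth map $\Phi$
satisfying \eqref{equation:momentum}. This assumption is preserved by
restriction to a closed subgroup of $G$, and by pullback under a
$G\co$-equivariant local biholomorphism.

The first lemma is well known. Its proof combines Cartan's averaging
argument, the convexity observed by Kempf and Ness \cite{KN}, and the
continuation argument of Heinzner \cite{He} and Koras \cite{Ko}.

\begin{lemma}\label{lemma:model}
Let $\Phi(m)=0$ and $H=G_m$. There exist a unitary $H$-module $V$, an
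open ball $B\subset V$ about $0$, and a $G\co$-equivariant local
biholomorphism
\[
f\colon E=G\co\times_{H\co}H\co B\longrightarrow M
\]
that sends $e=[1,0]$ to $m$.
\end{lemma}

\begin{proof}
Since $\Phi$ vanishes on $Gm$, we have
$\langle J\eta_M,\xi_M\rangle=d\Phi^\eta(\xi_M)=0$ at $m$ for all
$\xi,\eta\in\fg$. So $\xi_M+J\eta_M$ vanishes at $m$ only if both terms
do. In other words, the kernel of $\fg\co\to T_mM$ is $\fh\co$. Let $V$
be an $H$-invariant complex complement to the image of this map, and
give $V$ an $H$-invariant Hermitian norm.

Take a holomorphic map $\psi$ from an $H$-invariant neighbourhood of $m$
to $T_mM$ with $\psi(m)=0$ and $d\psi_m=\mathrm{id}$. Its average
$x\mapsto\int_Hh^{-1}\psi(hx)\,dh$ has the same properties and is
$H$-equivariant. Restricting the local inverse of the average to a small
ball $B\subset V$, we get an $H$-equivariant holomorphic map
$\phi\colon B\to M$ such that $\phi(0)=m$ and $d\phi_0$ is the inclusion
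of $V$.

Suppose that $v$ and $hv$ are in $B$, where $h=k\exp(i\eta)$ with
$k\in H$ and $\eta\in\fh$. As $i\eta$ is a Hermitian operator on $V$, the
function $t\mapsto\|\exp(it\eta)v\|^2$ is a nonnegative combination of
real exponentials, hence convex. So the arc $\exp(it\eta)v$,
$0\le t\le1$, lies in $B$. Being holomorphic and $H$-equivariant, $\phi$
maps this arc to a trajectory of $J\eta_M$, and therefore
$\phi(hv)=h\phi(v)$. It follows that $\phi$ extends to an
$H\co$-equivariant holomorphic map on the open set $H\co B$.

Put $f[g,v]=g\phi(v)$. The differential
$df_e\colon\fg\co/\fh\co\oplus V\to T_mM$ is bijective by the choice of
$V$. After shrinking $B$, the differential is bijective at $[1,v]$ for
all $v\in B$, and so by equivariance on all of $E$.
\end{proof}

\subsection{Gradient trajectories near a zero of the momentum
map}\label{subsection:trajectories}

Let $Q$ be the cube $[-r,r]^d$. For points and tangent vectors of $Q$
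write $|x|=\max_j|x_j|$. Give $Q$ any Riemannian metric. By compactness
there is a constant $C>0$ such that, everywhere on $Q$,
\begin{equation}\label{equation:compare}
|\langle v,w\rangle|\le C|v||w|,\qquad
\langle v,v\rangle\ge C^{-1}|v|^2.
\end{equation}
Call a vector field $X$ on $Q$ \emph{diagonal} if each component $X_j$
is either constant or of the form $a_jx_j$ with $a_j\in\mathbf R$.

\begin{lemma}\label{lemma:estimate}
Let $u$ be a smooth function on $Q$ with $u(0)=0$ whose gradient $X$ is
diagonal. Let $\delta>0$, and let $\gamma\colon[0,\tau]\to Q$ be a
trajectory of $X$ with $|\gamma(0)|\le\delta$ and $u(\gamma(\tau))\le0$.
Then
\[
|\gamma(\tau)|\le(2+2C^2)\,\delta.
\]
\end{lemma}

\begin{proof}
We may assume $|\gamma(\tau)|>2\delta$. Choose $s\in(0,\tau)$ with
$|\gamma(s)|=2\delta$ and put $\sigma=|\gamma'(s)|$. We claim that
\begin{equation}\label{equation:speed}
|\gamma'(t)|\ge\sigma>0\qquad\text{for }s\le t\le\tau.
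\end{equation}
Call the $j$-th coordinate \emph{contracting} if $X_j=a_jx_j$ with
$a_j<0$. Such a coordinate satisfies
\[
|\gamma_j(s)|\le\delta,\qquad
|\gamma_j'(s)|\le|a_j|e^{-|a_j|s}\delta<\delta/s.
\]
For every other coordinate the speed $|\gamma_j'(t)|$ is nondecreasing.
A coordinate with $|\gamma_j(s)|=2\delta$ is not contracting and has
moved at least $\delta$ in time $s$, so its speed at time $s$ is at
least $\delta/s$. Hence $\sigma\ge\delta/s$, and a coordinate that is
fastest at time $s$ is not contracting. Its speed never drops
afterwards, which proves \eqref{equation:speed}.

Since $X$ is diagonal, $|X(\lambda x)|\le|X(x)|$ for $0\le\lambda\le1$.
Integrating $du$ along the segment from $0$ to $\gamma(s)$ therefore
gives $|u(\gamma(s))|\le2C\sigma\delta$. Together with
\eqref{equation:speed} this yields
\begin{align*}
0\ge u(\gamma(\tau))
&=u(\gamma(s))+\int_s^\tau\langle\gamma',\gamma'\rangle\,dt
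\ge-2C\sigma\delta+C^{-1}\sigma\int_s^\tau|\gamma'|\,dt\\
&\ge-2C\sigma\delta+C^{-1}\sigma\bigl(|\gamma(\tau)|-2\delta\bigr).
\end{align*}
Dividing by $C^{-1}\sigma$ finishes the proof.
\end{proof}

The bound does not involve $X$. For this reason the vectors $\xi_n$ in
the next statement may be of any size and direction.

\begin{proposition}\label{proposition:trap}
Let $\Phi(m)=0$ and $x_n\to m$. Let $\xi_n\in\fg$ and put
$y_n=\exp(i\xi_n)x_n$. If $\Phi^{\xi_n}(y_n)\le0$ for all $n$, then
$y_n\to m$.
\end{proposition}

\begin{proof}
First let $G$ be a torus. Take $H$, $V$ and $f$ from Lemma
\ref{lemma:model} and write $\fg=\fq\oplus\fh$. Near the origin of
$\fq\co\times V$ the map $(\zeta,v)\mapsto f[\exp\zeta,v]$ is a chart
centred at $m$. As $G\co$ is commutative, for
$\xi=\xi'+\xi''\in\fq\oplus\fh$ the flow of $J\xi_M$ in this chart is
\[
(\zeta,v)\longmapsto\bigl(\zeta+it\xi',\,\exp(it\xi'')v\bigr).
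\]
Choose any real basis of $\fq\co$, and a real basis of $V$ that
diagonalizes the commuting Hermitian operators $i\eta$, $\eta\in\fh$. In
the resulting coordinates all the fields $J\xi_M=\grad\Phi^\xi$ are
diagonal.

Fix a cube $Q=[-r,r]^d$ in the chart and a constant $C$ as in
\eqref{equation:compare}, and put $K=2+2C^2$. Let $0<\delta<r/K$. For
large $n$ we have $|x_n|\le\delta$. By monotonicity, $\Phi^{\xi_n}\le0$
on the entire arc $\exp(it\xi_n)x_n$, $0\le t\le1$. If the arc met
$\partial Q$, Lemma \ref{lemma:estimate} applied up to the first such
time would give $r\le K\delta$, which is false. So the arc stays in $Q$,
and the lemma gives $|y_n|\le K\delta$. Hence $y_n\to m$.

Now let $G$ be arbitrary, with maximal torus $T$. Choose $k_n\in G$ such
that $\eta_n=\Ad(k_n)\xi_n\in\ft$. It suffices to show that every
subsequence of $(y_n)$ has a further subsequence tending to $m$, so we
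may assume $k_n\to k\in G$. Then $k_nx_n\to km$ and $\Phi(km)=0$, while
\[
k_ny_n=\exp(i\eta_n)k_nx_n,\qquad
\Phi^{\eta_n}(k_ny_n)=\Phi^{\xi_n}(y_n)\le0.
\]
The case of the torus $T$, applied at the point $km$, gives
$k_ny_n\to km$. Thus $y_n\to m$.
\end{proof}

\subsection{The slice theorem}\label{subsection:theorem}

\begin{theorem}[Sjamaar]\label{theorem:slice}
Suppose that $G\co$ acts holomorphically on a K\"ahler manifold $M$ and
that the $G$-action is Hamiltonian, with momentum map $\Phi$. The
$G\co$-action has a slice at $m\in M$ in each of the following cases:
\begin{enumerate}
\item $\Phi(m)$ is fixed by the coadjoint action of $G$, for instance
$\Phi(m)=0$;
\item $G$ is connected and the orbit $Gm$ is isotropic.
\end{enumerate}
Moreover, $(G\co)_m=(G_m)\co$ in these cases.
\end{theorem}

Translating the slice gives one at every point of $G\co m$. Neither
compactness of $M$ nor properness of $\Phi$ is assumed.

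\begin{proof}
In case (2), $d\Phi^\xi(\eta_M)=\omega(\xi_M,\eta_M)=0$ along the
connected orbit $Gm$. So $\Phi$ is constant on $Gm$, and by equivariance
we are in case (1). In case (1) the map $\Phi-\Phi(m)$ is again an
equivariant momentum map. We may therefore assume $\Phi(m)=0$.

Take $H$, $B$ and $f\colon E\to M$ from Lemma \ref{lemma:model}. Let
$B_n=\frac1nB$, and consider the open subsets
$E_n=G\co\times_{H\co}H\co B_n$ of $E$. It suffices to show that $f$ is
injective on some $E_n$. For then $f$ maps $E_n$ equivariantly and
biholomorphically onto an open set, so $(G\co)_m=(G\co)_e=H\co$, and the
image of the fibre $H\co B_n$ is a slice.

Suppose $f$ is injective on no $E_n$. Every $G\co$-orbit in $E_n$
contains a point $[1,v]$ with $v\in B_n$. Hence there are sequences
$x_n\to e$ and $y_n\to e$ in $E$ and elements $g_n\in G\co$ such that
\[
g_nx_n\ne y_n,\qquad f(g_nx_n)=f(y_n).
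\]
Write $g_n=k_n\exp(i\xi_n)$ with $k_n\in G$ and $\xi_n\in\fg$, and pass
to a subsequence for which $k_n\to k\in G$. For $0\le t\le1$ put
\[
\alpha_n(t)=\exp(it\xi_n)\,x_n,\qquad
\beta_n(t)=\exp\bigl(i(t-1)\xi_n\bigr)\,k_n^{-1}y_n.
\]
These are the translates of $g_nx_n$ and $y_n$ by one and the same
element of $G\co$. Thus for every $t$
\begin{equation}\label{equation:pair}
\alpha_n(t)\ne\beta_n(t),\qquad f(\alpha_n(t))=f(\beta_n(t)).
\end{equation}
Let $u_n(t)$ be the value of $\Phi^{\xi_n}$ at this common image. Choose
$t_n\in[0,1]$ to be a zero of $u_n$ if there is one. Otherwise take
$t_n=0$ if $u_n>0$, and $t_n=1$ if $u_n<0$. In all cases
\[
t_n\,u_n(t_n)\le0,\qquad(t_n-1)\,u_n(t_n)\le0.
\]

The manifold $E$, with the pulled-back metric and the map $\Phi\circ f$,
satisfies \eqref{equation:momentum}, and $\Phi\circ f$ vanishes on $Ge$.
The two inequalities say that Proposition \ref{proposition:trap} applies
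in $E$ to the points $x_n\to e$ with the vectors $t_n\xi_n$, and to the
points $k_n^{-1}y_n\to k^{-1}e$ with the vectors $(t_n-1)\xi_n$. We
obtain
\[
\alpha_n(t_n)\to e,\qquad\beta_n(t_n)\to k^{-1}e.
\]
Applying $f$ gives $m=k^{-1}m$. So $k\in H$ and $k^{-1}e=e$. Both
sequences therefore tend to $e$, and \eqref{equation:pair} contradicts
the injectivity of $f$ near $e$.
\end{proof}

\section{The Role of the Hypotheses}\label{section:hypotheses}

\subsection{Disconnected groups}

If $G$ is disconnected and $Gm$ is isotropic, Theorem
\ref{theorem:slice} always gives a slice for the identity component of
$G\co$. It gives one for $G\co$ itself if $\Phi$ takes the same value on
all components of $Gm$. This proviso, which is absent from the arXiv
version of \cite[Theorem 1.12]{Sj}, cannot be omitted.

\begin{example}
Let $G\subset\mathrm U(2)$ be generated by the matrices
$\operatorname{diag}(\lambda,\lambda^{-1})$, $|\lambda|=1$, and the
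interchange of the two coordinates. Its action on $\mathbf C^2$ is
unitary, hence Hamiltonian. The group $G\co$ consists of the maps
\[
(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2),\qquad
(z_1,z_2)\mapsto(\lambda z_2,\lambda^{-1}z_1),
\qquad\lambda\in\mathbf C^\times.
\]
The $G$-orbit of $m=(1,0)$ is a pair of circles and so is isotropic. The
stabilizer $(G\co)_m$ is trivial, so a slice at $m$ would force $G\co$
to act freely near $m$. But for every $\varepsilon\ne0$ the point
$(1,\varepsilon)$ is fixed by the map of the second kind with
$\lambda=1/\varepsilon$. Hence there is no slice at $m$.
\end{example}

This does not affect the study of quotients in \cite[\S2]{Sj}, where
slices are taken at zeros of $\Phi$.

\subsection{Forms that are not K\"ahler}

At a zero of $\Phi$ the form $\omega$ entered the proof only through
\eqref{equation:momentum}. The same argument therefore gives the
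following.

\begin{theorem}
Let $G\co$ act holomorphically on a complex manifold $M$. Let $\omega$
be a smooth real two-form, not necessarily closed, with
$\omega(v,Jv)>0$ for all tangent vectors $v\ne0$. Let
$\Phi\colon M\to\fg^*$ be a $G$-equivariant map with
$d\Phi^\xi=\iota_{\xi_M}\omega$ for all $\xi\in\fg$. Then the
$G\co$-action has a slice at every zero of $\Phi$.
\end{theorem}

\begin{proof}
The bilinear form $\langle v,w\rangle=\omega(w,Jv)$ is positive definite
and satisfies \eqref{equation:momentum}. It need not be symmetric, but
if the gradient is defined by $du=\langle\grad u,\cdot\,\rangle$, then
symmetry is never used in Section \ref{section:slices}. Indeed, Lemma
\ref{lemma:model} uses only \eqref{equation:momentum} and positivity,
and Lemma \ref{lemma:estimate} uses only \eqref{equation:compare}. The
remaining proofs are unchanged.
\end{proof}

This covers symplectic forms that tame $J$, as well as the generalized
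moment maps of Hu and Wang \cite{HW} on Hermitian manifolds. For a fixed
point of a circle action, Tolman and Watts \cite[\S2]{TW} require
positivity of their symplectic form only on the vectors $\xi_M$.

\end{document}
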